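\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Co}{C^{ord}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Cubes, shuffles and chain operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guill\'en Santos, Navarro, Pascual and Roig proved that the oriented
cubical chains and the singular chains of a topological operad are
weakly equivalent dg operads. We give a short proof, over the
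integers, in which the equivalence is a single explicit morphism
$T:\Co_*(P)\to S_*(P)$. It is defined by the shuffle powers of one
$1$-chain of the interval, and a cone construction shows that it is a
natural homotopy equivalence. The acyclic models theorem for monoidal
functors, on which the original argument rests, is not needed. We
prove it separately in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

The comparison of simplicial and cubical singular chains was one of
the first applications of the acyclic models of S.~Eilenberg and
S.~Mac Lane, \cite{EM1}. Their method produces natural homotopy
equivalences, but gives no control over products. For operads such
control is essential, since a transformation of chain functors has to
commute strictly with cross products in order to induce morphisms of
operads. The question arises in practice: the formality of the little
discs was proved by M.~Kontsevich for the oriented cubical chains
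$\Co_*$, \cite{Ko}, and by D.~Tamarkin for the singular chains $S_*$,
\cite{T}.

F.~Guill\'en Santos, V.~Navarro, P.~Pascual and A.~Roig settled the
question in \cite{GNPR2}. They showed that $S_*$ and $\Co_*$ are
weakly homotopy equivalent symmetric monoidal functors, so that
$S_*(P)$ and $\Co_*(P)$ are weakly equivalent for every topological
operad $P$ (loc.\ cit., theorems 6.3.2 and 7.2.2). To this end they
adapted the acyclic models theorem of M.~Barr, \cite{B96}, to monoidal
functors, and applied it to Kleisli's cotriple of path spaces. The
outcome is a zigzag through standard resolutions, which have to be
equipped with monoidal structures. The same authors later placed
acyclic models in the general framework of Cartan--Eilenberg
categories, \cite{GNPR3}.

In this note we replace the zigzag by a formula. Let $e\in S_1(I)$ be
the identity path of the unit interval minus the constant path at $0$.
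For a singular cube $c:I^n\to X$ put
$$
T(c)=c_*(e\times\dots\times e)\in S_n(X),
$$
where $\times$ is the shuffle product and there are $n$ factors. Our
main result, theorem \ref{main}, says that \emph{$T:\Co_*\to S_*$ is a
monoidal natural transformation and a natural homotopy equivalence}.
This contains the comparison theorem of \cite{GNPR2}, with integer
coefficients and for all spaces.

The proof is short because the products and the homotopies are dealt
with separately. Compatibility with products is visible in the
formula. The homotopy inverse then need not be monoidal, and it comes
from the ordinary induction on degrees, once one observes that the cone
on the origin commutes with linear maps, and hence with permutations
and projections of coordinates. We use no cotriples, double complexes
or localized categories. The only external input is that the shuffle
product makes $S_*$ a symmetric monoidal functor, which the statement
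already presupposes.

The ingredients have precedents. Triangulating cubes by shuffles is
classical (see \cite{F} for a recent account), and subtracting the
constant path corresponds to the usual splitting of the degenerate
cubes. The induction is that of \cite{EM1}. The radial contraction of
the cube, and its compatibility with permutations, are used in
\cite{GNPR2} to split the Kleisli cotriple, and Barr had treated
oriented simplices by acyclic models in \cite{B95}. In characteristic
zero one can handle permutations by averaging, see \cite{GNPR1} and
\cite{GWW}. For more recent work with symmetric cubical chains and
their monoidal structure, see \cite{Ab} and \cite[Appendix C]{Ch}. Our
contribution is to combine these ideas into a direct proof of the
integral, strictly monoidal comparison.

The contents are as follows. Section 2 fixes the definitions. The proof
occupies sections 3 and 4, and section 5 draws the consequences for
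operads. The general acyclic models theorem is singled out in
\cite{GNPR2} as a main result in its own right (theorem 4.3.1), so in
section 6, which is independent of the others, we prove it in full
generality. There we only streamline the original argument. We do not
discuss the applications of \cite{GNPR2} to cochains.

\section{The monoidal background}

\subsection{Monoidal functors}
We consider functors $F$ from the category $\Top$ of topological spaces
to chain complexes of abelian groups, and write $f_*$ for $F(f)$. Such
a functor is \emph{monoidal} if it is endowed with natural chain maps
$\times:F(X)\otimes F(Y)\to F(X\times Y)$ which are associative and
have a unit in $F_0(\mathrm{pt})$. In particular,
$$
d(x\times y)=dx\times y+(-1)^{|x|}x\times dy.
$$
It is \emph{symmetric} if $\tau_*(x\times y)=(-1)^{|x||y|}y\times x$,
where $\tau$ exchanges the factors. A natural chain map between
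monoidal functors, symmetric or not, is \emph{monoidal} if it preserves
$\times$ and the unit.

\subsection{Singular chains}
Let $\Delta^n\subset\mathbb R^n$ be the simplex whose vertices are the
origin and the standard basis vectors, in this order. Thus
$\Delta^0=I^0$ is a point and $\Delta^1=I=[0,1]$. We denote by $S_*(X)$
the unnormalized singular chain complex of $X$. With the shuffle
product, $S_*$ is a symmetric monoidal functor whose unit is the point
(\cite[\S5]{EM2}). We shall not need the formula for this product.

\subsection{Oriented cubical chains}
Let $p_i:I^n\to I^{n-1}$ forget the $i$-th coordinate, let
$\delta_i^\epsilon:I^{n-1}\to I^n$ insert $\epsilon\in\{0,1\}$ in the
$i$-th place, and let the symmetric group $\Sigma_n$ act on $I^n$ by
permuting the coordinates. The group $\Co_n(X)$ is generated by the
continuous maps $c:I^n\to X$, subject to the relations
\begin{equation}\label{relations}
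c'\circ p_i=0,\qquad c\circ\pi=\sgn(\pi)\,c,
\end{equation}
for $c':I^{n-1}\to X$, $1\le i\le n$ and $\pi\in\Sigma_n$. With the
differential
$$
dc=\sum_{i=1}^n(-1)^{i-1}(c\circ\delta_i^1-c\circ\delta_i^0)
$$
and the cartesian product of cubes, $\Co_*$ is a symmetric monoidal
functor (\cite{Ko}, \cite[6.3]{GNPR2}). Note that $\Co_0=S_0$.

\begin{definition}\label{alt}
Let $F$ be a functor from $\Top$ to abelian groups. An element
$u\in F(I^n)$ is \emph{alternating} if $(p_i)_*u=0$ for all $i$ and
$\pi_*u=\sgn(\pi)u$ for all $\pi\in\Sigma_n$.
\end{definition}

If $u$ is alternating, the assignment $c\mapsto c_*u$ respects
\eqref{relations}, so it defines a natural transformation
$\Co_n\to F$. The identity cube in $\Co_n(I^n)$ is alternating, again
by \eqref{relations}.

\section{A monoidal triangulation map}

\subsection{Definition of $T$}
Let $e\in S_1(I)$ be the identity of $I$ minus the constant path at
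$0$. Writing $[x]$ for the $0$-simplex at $x$, and $p$ for the map
$I\to I^0$, we have
$$
de=[1]-[0],\qquad p_*e=0.
$$
Let $e^n=e\times\dots\times e\in S_n(I^n)$, with $e^0$ the unit.

\begin{proposition}\label{monoidal}
The formula $T(c)=c_*e^n$, for $c:I^n\to X$, defines a monoidal natural
transformation $T:\Co_*\to S_*$ which is the identity in degree $0$.
\end{proposition}

\begin{proof}
We have $(p_i)_*e^n=e^{i-1}\times p_*e\times e^{n-i}=0$. Since $e$ has
degree $1$, $\tau_*(e\times e)=-e\times e$, so every transposition of
adjacent coordinates changes the sign of $e^n$. Hence $e^n$ is
alternating, and $T$ is well defined and natural. By the Leibniz rule,
$$
de^n=\sum_{i=1}^n(-1)^{i-1}e^{i-1}\times([1]-[0])\times e^{n-i}
=\sum_{i=1}^n(-1)^{i-1}
\bigl((\delta_i^1)_*-(\delta_i^0)_*\bigr)e^{n-1},
$$
and applying $c_*$ gives $dT(c)=T(dc)$. For cubes $c,c'$ of dimensions
$m,n$,
$$
T(c\times c')=(c\times c')_*(e^m\times e^n)
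=c_*e^m\times c'_*e^n=T(c)\times T(c').
$$
Finally, $T$ is the identity on points, so it preserves the unit.
\end{proof}

\section{Comparison of singular and cubical chains}

In this section each of the letters $K,L$ stands for either $S$ or
$\Co$.

\subsection{Cones}
Let $V$ be a convex subset of a euclidean space, with $0\in V$. Define
the cone $\kappa:L_n(V)\to L_{n+1}(V)$ on a simplex $\sigma$, or on a
cube $c$, by
$$
(\kappa\sigma)(s\,\delta_0(t))=s\,\sigma(t),\qquad
(\kappa c)(s,t)=s\,c(t),
$$
where $s\in I$ and $\delta_0:\Delta^n\to\Delta^{n+1}$ is the face
opposite the origin. The first formula is the usual simplicial cone.
The second respects \eqref{relations}, because
$\kappa(c'\circ p_i)=\kappa c'\circ p_{i+1}$ and
$\kappa(c\circ\pi)=\kappa c\circ(\id_I\times\pi)$. In both cases:
\begin{itemize}
\item[(a)] $f_*\kappa=\kappa f_*$ whenever $f:V\to V'$ is the
restriction of a linear map;
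\item[(b)] $d\kappa x=x-\kappa dx$ for $x\in L_n(V)$, $n\ge1$.
\end{itemize}
Property (a) is immediate from the formulas. As for (b), the face $s=1$
of the cone on a generator is that generator, and the lateral faces are
the cones on its faces, with the index shifted by one. In the cubical
case there is also the face $s=0$, which is constant and therefore
vanishes for $n\ge1$.

\begin{lemma}\label{lift}
Let $n\ge1$ and let $z:K_m\to L_n$ be a natural transformation with
$dz=0$. Then $z=dy$ for some natural transformation $y:K_m\to L_{n+1}$.
\end{lemma}

\begin{proof}
Let $V=\Delta^m$ if $K=S$, and $V=I^m$ if $K=\Co$. Let
$\iota\in K_m(V)$ be the identity map, and put
$u=\kappa z(\iota)\in L_{n+1}(V)$. By (b), $du=z(\iota)$.

For a generator $c:V\to X$ of $K_m(X)$, set $y(c)=c_*u$. If $K=S$ there
are no relations to check. If $K=\Co$, then $\iota$ is alternating. So
is $z(\iota)$, by naturality, and so is $u$, by (a), since permutations
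and projections are linear. Thus $y$ is well defined and natural in
both cases, and $dy(c)=c_*z(\iota)=z(c)$.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{main}
The monoidal natural transformation $T:\Co_*\to S_*$ is a natural
homotopy equivalence. In particular, $\Co_*$ and $S_*$ are weakly
homotopy equivalent symmetric monoidal functors.
\end{theorem}

\begin{proof}
We first construct a natural chain map $U:S_*\to\Co_*$. Let $U_0=\id$,
and let $U_1$ send a path to its class, so that $dU_1=U_0d$. For
$n\ge2$ we have inductively $dU_{n-1}d=U_{n-2}dd=0$, so lemma
\ref{lift} provides $U_n$ with $dU_n=U_{n-1}d$.

Now let $f:K_*\to K_*$ be either $UT$ or $TU$. We construct natural
maps $h_n:K_n\to K_{n+1}$ such that
$$
dh_n+h_{n-1}d=\id-f_n.
$$
Since $f_0=\id$, we start with $h_{-1}=h_0=0$. For $n\ge1$ the
transformation $z=\id-f_n-h_{n-1}d$ satisfies
$$
dz=(\id-f_{n-1}-dh_{n-1})\,d=h_{n-2}dd=0,
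$$
so lemma \ref{lift} provides $h_n$ with $dh_n=z$.
\end{proof}

\begin{remark}
The normalized cubical chains $C_*$ are defined by the first relation
of \eqref{relations} alone. If every mention of permutations is
deleted, the proof above shows that the same formula defines a monoidal
natural homotopy equivalence $C_*\to S_*$. This gives the non symmetric
comparison theorem, \cite[5.3.1]{GNPR2}.
\end{remark}

\begin{remark}
The groups $\Co_n(X)$ are not free in general: the square
$(s,t)\mapsto st$ has order $2$ in $\Co_2(I)$. Moreover, for abstract
cubical sets with symmetries, dividing by signed permutations can
change the integral homology, \cite{GWW}. Property (a) is what lets us
work over $\Z$, with neither freeness nor averaging.
\end{remark}

\section{Application to operads}

\subsection{Operads and modular operads}
A symmetric monoidal functor $F$, applied componentwise, turns a
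topological operad $P$ into a dg operad $F(P)$. Its compositions are
$$
F(P(l))\otimes F(P(m_1))\otimes\dots\otimes F(P(m_l))
\stackrel{\times}{\lra}F\bigl(P(l)\times P(m_1)\times\dots\times P(m_l)\bigr)
\stackrel{\gamma_*}{\lra}F\bigl(P(\textstyle\sum m_i)\bigr),
$$
where $\gamma$ is the composition of $P$. The same holds for modular
operads.

\begin{theorem}\label{operads}
Let $P$ be a topological operad, or a topological modular operad, and
let $R$ be a commutative ring. Then
$$
T:\Co_*(P;R)\lra S_*(P;R)
$$
is a morphism of dg (modular) operads, natural in $P$, and each of its
components is an equivariant homotopy equivalence. In particular, the
functors $\Co_*$ and $S_*$ on topological (modular) operads are weakly
equivalent.
\end{theorem}

\begin{proof}
All structure maps of these dg operads are built from $\times$, the
unit, and maps induced by continuous maps. By proposition
\ref{monoidal}, $T$ commutes with them. The inverse and the homotopies
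of theorem \ref{main} are natural, hence equivariant, and they persist
after tensoring with $R$.
\end{proof}

\subsection{Formality}
A dg operad is \emph{formal} if a chain of quasi-isomorphisms of
operads joins it to its homology. Since $T$ is such a quasi-isomorphism
and identifies the two homology operads, we obtain:

\begin{corollary}
For $P$ and $R$ as above, $\Co_*(P;R)$ is formal if and only if
$S_*(P;R)$ is formal. \qed
\end{corollary}

\section{The acyclic models theorem for monoidal functors}

\subsection{The setting}
We recall the data in terms of which theorem 4.3.1 of \cite{GNPR2} is
stated. Let $\M$ be the category of monoidal functors from a monoidal
category to the chain complexes of an abelian monoidal category. The
total complex, with the shuffle product, is a functor $s_{EM}$ from
simplicial objects of $\M$ to $\M$. Let $\W$ be a class of morphisms of
$\M$ which is \emph{compatible with $s_{EM}$}, meaning that
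$s_{EM}(f_\bullet)\in\W$ whenever all the $f_n$ are in $\W$. We write
$[K,L]$ for the set of morphisms in $\M[\W^{-1}]$.

Let $\mathbf G$ be a cotriple on $\M$ with underlying functor $G$. Let
$BK$ be the value of $s_{EM}$ on the standard simplicial object
$(G^{n+1}K)_{n\ge0}$, and let $\varepsilon:B\Rightarrow\id$ be the
augmentation. An object $K$ is \emph{$\mathbf G$-presentable} if
$\varepsilon_K\in\W$. A morphism $w$ is a \emph{$\mathbf G$-weak
equivalence} if $Gw\in\W$.

\subsection{The theorem}

\begin{theorem}
Assume that $G(\W)\subseteq\W$. If $K$ is $\mathbf G$-presentable and
$w:L\to M$ is a $\mathbf G$-weak equivalence, then
$w_*:[K,L]\to[K,M]$ is bijective. Thus every morphism $K\to M$ has a
unique lifting along $w$ in $\M[\W^{-1}]$.
\end{theorem}

\begin{proof}
If $Gf\in\W$, then $G^{n+1}f\in\W$ for all $n\ge0$, whence $Bf\in\W$.
This applies to $w$ and to every $f\in\W$. So $B$ descends to
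$\M[\W^{-1}]$, and $\varepsilon$ remains natural there, because that
category is generated by the morphisms of $\M$ and the inverses of
those in $\W$. The maps
$$
[K,N]\lra[BK,BN]\lra[K,N],\qquad
f\mapsto Bf,\quad g\mapsto\varepsilon_N\,g\,\varepsilon_K^{-1},
$$
are natural in $N$, and their composite is the identity. Hence $w_*$ is
a retract of the bijection $(Bw)_*$, and so it is a bijection.
\end{proof}

The lifting is the one written down in \cite{GNPR2}. The retract
argument, which is of the kind used for cofibrant objects in
\cite[\S2]{GNPR3}, gives its existence and uniqueness in one step. The
proof applies word for word to symmetric monoidal functors.

\begin{thebibliography}{GNPR3}

\bibitem[Ab]{Ab} M. Abouzaid, \emph{An axiomatic approach to virtual
chains}, arXiv:2201.02911.

\bibitem[B95]{B95} M. Barr, \emph{Oriented singular homology}, Theory
Appl. Categ. \textbf{1} (1995), 1--9.

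\bibitem[B96]{B96} M. Barr, \emph{Acyclic models}, Canad. J. Math.
\textbf{48} (1996), 258--273.

\bibitem[Ch]{Ch} Z. Chen, \emph{On operadic open-closed maps in
characteristic $p$}, arXiv:2402.06183.

\bibitem[EM1]{EM1} S. Eilenberg and S. Mac Lane, \emph{Acyclic models},
Amer. J. Math. \textbf{75} (1953), 189--199.

\bibitem[EM2]{EM2} S. Eilenberg and S. Mac Lane, \emph{On the groups
$H(\Pi,n)$, I}, Ann. of Math. \textbf{58} (1953), 55--106.

\bibitem[F]{F} M. Franz, \emph{The Szczarba map and the cubical cobar
construction}, arXiv:2507.01669.

\bibitem[GWW]{GWW} C. Greene, V. Welker and G. Wille, \emph{On the
homology of simplicial and cubical sets with symmetries},
arXiv:2508.14639.

\bibitem[GNPR1]{GNPR1} F. Guill\'en Santos, V. Navarro, P. Pascual and
A. Roig, \emph{Moduli spaces and formal operads}, arXiv:math/0402098.

\bibitem[GNPR2]{GNPR2} F. Guill\'en Santos, V. Navarro, P. Pascual and
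A. Roig, \emph{Monoidal functors, acyclic models and chain operads},
Canad. J. Math. \textbf{60} (2008), 348--378; arXiv:math/0506624. Our
numbering follows the preprint of June 2005.

\bibitem[GNPR3]{GNPR3} F. Guill\'en, V. Navarro, P. Pascual and A.
Roig, \emph{A Cartan--Eilenberg approach to homotopical algebra},
arXiv:0707.3704.

\bibitem[Ko]{Ko} M. Kontsevich, \emph{Operads and motives in
deformation quantization}, Lett. Math. Phys. \textbf{48} (1999),
35--72.

\bibitem[T]{T} D. Tamarkin, \emph{Formality of chain operad of little
discs}, Lett. Math. Phys. \textbf{66} (2003), 65--72.

\end{thebibliography}

\end{document}
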